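\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{questionintro}[thmintro]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title[Gamma products and difference Galois groups]
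{Gamma products and a Zilber--Pink theorem for difference Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a finiteness theorem of Zilber--Pink type for the Galois groups of an
arbitrary holonomic system of linear difference and differential equations
with rational coefficients. Such a system can be restricted to lines of
rational direction. We show that, for all directions together, the optimal
loci for the dimension of the Galois group modulo exponentials are finite in
number up to integer translation, and are linear in the difference variables.

The same holds for the lines along which the system has a solution in terms of
Euler's gamma function. In particular, outside its singular locus, a
hypergeometric system of any rank and in any number of variables has only
finitely many isolated gamma product evaluations, up to contiguity.
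\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $s=(s_1,\dots,s_n)$ and $z=(z_1,\dots,z_q)$, with $q\ge0$. By a
\emph{holonomic system} of rank $r$ we mean a system
\begin{equation}\label{eq:system}
y(s+a,z)=A_a(s,z)\,y(s,z)\quad(a\in\Z^n),\qquad
\frac{\partial y}{\partial z_i}=B_i(s,z)\,y,
\end{equation}
where $A_a\in\GL_r(\C(s,z))$ and $B_i\in M_r(\C(s,z))$ satisfy
\[
A_{a+a'}(s)=A_a(s+a')A_{a'}(s),\qquad
\frac{\partial A_a}{\partial z_i}=B_i(s+a)A_a-A_aB_i .
\]
Products of gamma functions satisfy such systems. So do the functions
${}_pF_q$, the functions of Appell and Lauricella, Euler--Mellin integrals and
hypergeometric multisums, viewed as functions of their parameters $s$ and
arguments $z$; see \cite{LS,WZ}. We assume nothing about irreducibility or
about the behaviour at infinity.

Fix a common denominator $D\in\C[s,z]$ of the matrices $B_i$ and
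$A_{\be_i}^{\pm1}$, where $(\be_i)$ is the standard basis of $\Z^n$. A
\emph{flat} is a set $(\sigma+V)\times\{z\}$, where $V\subset\C^n$ is a non-zero
subspace defined over $\Q$, its \emph{direction}. A \emph{line} is a flat of
dimension one. A flat is \emph{regular} if none of the polynomials $D(s+a,z)$,
$a\in\Z^n$, vanishes identically on it. Along a regular line
$\ell=(\sigma+\C k)\times\{z\}$, with $k\in\Z^n$, we get an ordinary difference
system
\begin{equation}\label{eq:line}
y(\nu+1)=A_k(\sigma+\nu k,z)\,y(\nu)
\end{equation}
over $\C(\nu)$. Let $H(\ell)$ be its Galois group over the exponentials
$c^\nu$, defined in \S\ref{sec:background}, and let $d(\ell)=\dim H(\ell)$. This
is the transcendence degree of a Picard--Vessiot ring of \eqref{eq:line} over
the rational functions and the exponentials that it contains.

Let $Y\subset\C^n\times\C^q$ be an irreducible subvariety which is a union of
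lines parallel to $k$, at least one of them regular. Write $d_k(Y)$ for the
value of $d$ on a very general such line. We call $Y$ \emph{$k$-optimal} if
$d_k(Y')>d_k(Y)$ for every strictly larger subvariety $Y'$ of the same kind.
Our main result is proved in \S\ref{sec:ZP}.

\begin{thmintro}\label{thm:A}
Up to translation by $\Z^n$, only finitely many subvarieties are $k$-optimal
for some $k\in\Z^n\smallsetminus\{0\}$. Each of them is a product
$(\sigma+V)\times Z$, where $V\subset\C^n$ is a subspace defined over $\Q$ and
$Z\subset\C^q$ is an algebraic variety.
\end{thmintro}

Every regular line $\ell$ parallel to $k$ lies in a $k$-optimal $Y$ with
$d(\ell)\ge d_k(Y)$. Thus a single finite list accounts for every loss of
transcendence degree, in every direction and for every value of the arguments.

For example, take the diagonal system satisfied by
$\Gamma(s_1),\dots,\Gamma(s_n)$ and $k=(1,\dots,1)$. Then $d(\ell)=n$ unless
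$\sigma_i-\sigma_j\in\Z$ for some $i\ne j$. This is the case studied by Di Vizio
and Pellarin \cite{DP}, who also treat all derivatives and allow the $\sigma_i$
to be algebraic over the periodic functions.

\smallskip
We deduce Theorem~\ref{thm:A} from a result on gamma products. A \emph{closed
form} on a regular flat $S$ of direction $V$ is a non-zero vector
$\varphi=\varphi_1+\dots+\varphi_l$, with $\varphi_i\in\C(S)^r$, such that
\begin{equation}\label{eq:closed}
A_a\varphi_i=\chi_i(a)\,h_a\,\varphi_i(s+a)\qquad(a\in\La',\ 1\le i\le l).
\end{equation}
Here $\La'$ is a subgroup of finite index of $V\cap\Z^n$, the
$\chi_i:\La'\to\C^\times$ are characters, and $h_a\in\C(S)^\times$. By the
Ore--Sato theorem \cite[\S1.1]{LS}, this amounts to a solution on $S$ of the
equations indexed by $\La'$, which is a monomial in gamma functions of linear
forms times a vector of rational functions and exponentials.

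Let $\Omega\subset\PP^{r-1}$ be a locally closed subvariety, stable under an
algebraic subgroup of $\GL_r$ in which all the $A_a$ take their values. A regular
flat is \emph{special} (with respect to $\Omega$) if it carries a closed form
with $[\varphi]\in\Omega$.

\begin{thmintro}\label{thm:B}
\textup{(1)} The maximal special flats have only finitely many directions.

\textup{(2)} There is a finite set $\cY$ of irreducible subvarieties
$(\sigma+V)\times Z$, with $V$ defined over $\Q$, with the following property.
Every special line $\ell$ lies in $Y+a$ for some $Y\in\cY$ and $a\in\Z^n$ such
that a very general line of $Y$ parallel to $\ell$ is special.
\end{thmintro}

Part (1) gives at once a statement of Bertini type, uniform in $\sigma$ and $z$.

\begin{corintro}
There is a finite union of hyperplanes of $\C^n$ such that, for $k\in\Z^n$
outside it, a line $(\sigma+\C k)\times\{z\}$ can be special only if
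$\C^n\times\{z\}$ is special.
\end{corintro}

The next consequence concerns the so-called strange evaluations, such as
\[
{}_2F_1\Big(2\nu,2\nu+\tfrac13;\nu+\tfrac56;-\tfrac18\Big)=
\Big(\frac{16}{27}\Big)^{\nu}
\frac{\Gamma(\nu+\frac56)\Gamma(\frac23)}{\Gamma(\nu+\frac23)\Gamma(\frac56)}
\]
(see \cite{BF}). Say that a regular line carries a \emph{gamma evaluation} if
some $\C(\nu)$-linear combination $f\neq0$ of the entries of a meromorphic
solution of \eqref{eq:line} satisfies $f(\nu+1)/f(\nu)\in\C(\nu)$.

\begin{corintro}\label{cor:D}
Let $r\ge2$. Up to translation by $\Z^n$, every regular line carrying a gamma
evaluation lies in one of finitely many subvarieties $(\sigma+V)\times Z$, along
whose very general parallel line the group $H$ is reducible. In particular, up
to translation, only finitely many of these lines fail to lie in a larger family
of parallel lines with reducible group.
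\end{corintro}

Our results have two limits. They say nothing about lines that are not regular,
and the proof does not produce the finite lists.

\begin{questionintro}
Can the optimal subvarieties be computed from \eqref{eq:system}?
\end{questionintro}

\subsection*{Background}
Di Vizio and Pellarin \cite{DP} determine the abelian Galois groups attached to
$\Gamma$ by means of a Carlitz module. They place this in the context of
unlikely intersections, stress the difficulty of computing Galois groups, and
call for structures more general than the Carlitz module. Holonomic systems are
such structures, and Theorem~\ref{thm:A} is the unlikely intersection theorem for
them. We do not address the question of \cite{DP} on differentially algebraic
arguments.

The notion of optimality comes from Habegger and Pila \cite{HP}. Models for our
statements are the structure theorem of Bombieri, Masser and Zannier \cite{BMZ},
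the toric Bertini theorem \cite{FMZ} and the geometric Zilber--Pink theorem for
Hodge loci \cite{BKU}. In difference Galois theory the closest result is due to
Feng \cite{Fe2}: in an algebraic family of ordinary difference systems, the Galois
group is preserved on a Zariski dense set of parameters. The systems
\eqref{eq:line} do not form an algebraic family, because their degree grows
with~$k$.

\subsection*{Approach}
The proof has two main steps. First we show that a closed form on a line has
degree bounded independently of $k$, once the line is suitably translated
(\S\ref{sec:lattice} and \S\ref{sec:infinity}). Infinitely many special lines
therefore lie in an algebraic family of lines, whose direction $\kappa$ is in
general irrational. Translation by $\kappa$ still makes sense formally at
infinity, through the logarithms of the shifts.

In the second step (\S\ref{sec:proof}) we take $\kappa$ infinitesimally close to
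an integer direction $k$. We move by $l\kappa$ and come back by the integer
vector $-lk$. Both moves preserve rationality up to a scalar, and together they
give the transversal displacement $l(\kappa-k)$. Letting $l$ vary, we extend the
closed form to a larger flat.

Several tools adapt known ideas. Lemma~\ref{lem:lattice} is a version with
parameters of Sabbah's theorem on linear denominators \cite{Sa,LS}. The average in
Lemma~\ref{lem:average} is modelled on the degree of a parabolic difference module
\cite{Mo}. Logarithms of difference operators are familiar from the theory of
confluence \cite{Pu}. Lemma~\ref{lem:degree} refines a degree bound of Hrushovski
\cite{Hr}, brought to difference equations by Feng \cite{Fe1}.

\subsection*{Links with hypergeometric identities}
Strange evaluations were studied by Gessel and Stanton \cite{GS}, following
Gosper. Ebisu \cite{Eb1,Eb2} finds them for ${}_2F_1$ and Appell's $F_1$ by a
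computation with contiguity relations, for one direction $k$ at a time; see also
\cite{Zu}. For ${}_2F_1$, necessary conditions on the argument and the parameters
are given by Iwasaki \cite{Iw}, Beukers and Forsg{\aa}rd \cite{BF}, and Iwasaki
and Kusakabe \cite{IK}. By Corollary~\ref{cor:D}, for any system, such a search
through all directions meets only finitely many maximal families of regular lines
with reducible group.

\section{Difference algebra background}\label{sec:background}

We use the following facts on \eqref{eq:line}, from \cite[Chapter~1]{PS1}. Let
$G\subset\GL_r(\C)$ be its Galois group over $\C(\nu)$. When $k$ is replaced by a
sufficiently divisible multiple, $G$ is replaced by its identity component, so
we may assume $G$ connected. There is $P\in\GL_r(\C(\nu))$ with
\[
\tilde A:=P(\nu+1)^{-1}A_kP(\nu)\in G(\C(\nu)).
\]
If $\varrho$ is a representation of $\GL_r$ on $W$, the subspaces of
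$W\otimes\C(\nu)$ stable under the system $\varrho(\tilde A)$ are those spanned
by the $G$-stable subspaces of $W$.

Call a character $\chi$ of $G$ \emph{constant} if
$\chi(\tilde A)=c\,f(\nu+1)/f(\nu)$ with $c\in\C^\times$ and $f\in\C(\nu)^\times$.
This is equivalent to
\begin{equation}\label{eq:constant}
\sum_{j\in\Z}\ord_{\beta+j}\chi(\tilde A)=0\quad\text{for all }\beta\in\C.
\end{equation}
We define $H=H(\ell)$ as the intersection of the kernels of the constant
characters. These form a saturated subgroup of the character group, so $H$ is
connected and $G/H$ is a torus. The group $H$ does not change when $k$ is
replaced by a multiple.

\begin{lemma}\label{lem:fixed}
Let $\Omega\subset\PP(W)$ be locally closed and $\GL_r$-stable. A regular line
$\ell$ is special for the system $\varrho(A_a)$ and for $\Omega$ if and only if
$H(\ell)$ fixes a point of $\Omega$.
\end{lemma}

\begin{proof}
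Take $k$ sufficiently divisible. The map $G\to G/H$ has a section with values in
a maximal torus, so we can choose $P$ such that the image of $\tilde A$ in $G/H$
is constant.

Suppose that $H$ fixes $[w]\in\Omega$. The weight space of $H$ containing $w$ is
stable under the connected group $G$. The unipotent elements of $G$ lie in $H$,
so $G$ acts on this space through a torus. Hence $w=\sum w_i$, where the $w_i$
are eigenvectors of $G$ whose characters agree on $H$. The vectors
$\varphi_i=\varrho(P)w_i$ satisfy \eqref{eq:closed}, and
$[\varrho(P)w]\in\Omega$.

Conversely, let $\sum\varphi_i$ be a closed form in $\Omega$, with all
$\varphi_i\ne0$. Each $\varrho(P)^{-1}\varphi_i$ spans a stable line, so it equals
$f_iw_i$ with $f_i\in\C(\nu)$ and $w_i$ an eigenvector of $G$. By
\eqref{eq:closed} the ratios of their characters are constant. So $H$ fixes
$[\sum f_i(\beta)w_i]$, which lies in $\Omega$ for general $\beta\in\C$.
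\end{proof}

A vector is \emph{projectively rational} over a field if it is proportional to a
vector with entries in that field. We need two lemmas on this notion.

\begin{lemma}\label{lem:characters}
Let $\iota$ be a $\C$-automorphism of a field $L\supset\C$, and let
$\psi_1,\dots,\psi_l\in L^r$ be linearly independent. Let $\chi_1,\dots,\chi_l$ be
distinct complex characters of an abelian group, whose ratios generate a
torsion-free group $\Xi$. If every vector $\sum_i\chi_i(a)\psi_i$ is proportional
to its image under $\iota$, then so is $(\psi_1,\dots,\psi_l)\in L^{rl}$.
\end{lemma}

\begin{proof}
We may assume $\chi_1=1$. By independence of characters, the vectors
$\sum\chi_i\psi_i$ and $\sum\chi_i\,\iota\psi_i$ over the Laurent polynomial ring
$L[\Xi]$ have zero wedge product. The entries of each generate the unit ideal.
So they differ by a unit $\lambda\chi$, with $\lambda\in L^\times$ and
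$\chi\in\Xi$. They have the same finite support in $\Xi$, so $\chi=1$.
\end{proof}

\begin{lemma}\label{lem:algebraize}
Let $A$ be an invertible matrix over $\C(\nu,\eps)$ such that $A^{\pm1}$ has no
pole along $\eps=0$. Let $\Phi$ be a vector over $\C[[\eps]]((1/\nu))$, non-zero
modulo $\eps$, with $A\Phi$ proportional to $\Phi(\nu+1)$. If $\Phi$ is
projectively rational over $\C(\nu)((\eps))$, then it is projectively rational over
$\C((\eps))(\nu)$.
\end{lemma}

\begin{proof}
Divide $\Phi$ by an entry that is non-zero modulo $\eps$, to get a vector $\omega$
over $\C(\nu)[[\eps]]$. Say that $\omega$ is \emph{good} at $\beta\in\C$ if it is
proportional to a vector over $\C[\nu]_{(\nu-\beta)}[[\eps]]$ with a unit entry.
Modulo any fixed power of $\eps$, this holds for all but finitely many $\beta$.
If $A^{\pm1}$ is defined at $(\beta,0)$, it holds at $\beta$ if and only if it
holds at $\beta+1$. Hence the exceptional $\beta$ lie in a finite set independent
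of the power of $\eps$.

Let $f$ be an entry of $\omega$. By the above, the poles of its coefficients lie
in a finite set. Transporting $\omega$ from a good point $\beta+j$ shows that $f$
is a quotient of two elements of $\C[[\nu-\beta,\eps]]$, for every $\beta$. By
Weierstrass preparation there is a monic $w\in\C[[\eps]][\nu]$ with
$wf\in\C[\nu][[\eps]]$. By hypothesis $f$ is also a quotient of two elements of
$\C[[1/\nu,\eps]]$. Weierstrass preparation at infinity then gives a non-zero
$w'\in\C[[\eps]][\nu]$ such that $w'wf$ has bounded degree in $\nu$. Thus
$w'wf\in\C[[\eps]][\nu]$.
\end{proof}

We fix a countable algebraically closed field $K_0\subset\C$ over which the system,
$D$ and $\Omega$ are defined. A sequence of complex points of an irreducible
$K_0$-variety is \emph{generic} if every proper closed $K_0$-subset contains only
finitely many terms. By Noetherianity, any sequence of complex points of a
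$K_0$-variety has a subsequence that is generic in an irreducible closed
$K_0$-subvariety.

\section{A lattice with linear denominators}\label{sec:lattice}

Let $Z\subset\C^q$ be an irreducible $K_0$-subvariety with $D\not\equiv0$ on
$\C^n\times Z$. We replace $Z$ by a smooth affine dense open subset such that every
component of $\{D=0\}\subset\C^n\times Z$ dominates $Z$. Put $\cS=K_0[Z][s]$, and
let $M$ be the space of row vectors of length $r$ over its fraction field. The
group $\Z^n$ and the derivations $\delta$ of $K_0[Z]$ act on $M$ by
\[
\tau_a m=m(s+a)A_a,\qquad m\longmapsto\delta(m)+m\sum_i\delta(z_i)B_i ,
\]
and these two actions commute.

\begin{lemma}\label{lem:lattice}
There are a finitely generated $\cS$-module $N\subset M$ and $D_1,b\in\cS$ with
\[
D_1\cS^r\subset N\subset D_1^{-1}\cS^r,\qquad
\tau_{\pm\be_i}N\subset b^{-1}N,\qquad\delta N\subset b^{-1}N
\]
for all $i$ and $\delta$. Here $D_1$ is a product of translates of $D$, and $b$ is
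a product of polynomials $\mu(s)-\alpha$, each dividing a translate of $D$, with
$\mu$ a primitive integral linear form and $\alpha\in K_0$.
\end{lemma}

\begin{proof}
Call a prime divisor of $\cS$ \emph{linear} if it is of the form $\mu(s)=\alpha$
with $\mu$ integral and $\alpha\in K_0$. For a non-linear prime divisor
$\mathfrak p$, put $L_{\mathfrak p}(a)=(\tau_a\cS^r)_{\mathfrak p}$. If
$D(s+a)\notin\mathfrak p$, then $L_{\mathfrak p}(a)$ is stable under all $\delta$
and equals $L_{\mathfrak p}(a+\be_i)$ for all $i$. The remaining $a$ form finitely
many cosets of the stabilizer $\Sigma\subset\Z^n$ of $\mathfrak p$.

We claim that $L_{\mathfrak p}(a)$ takes a single value $L_{\mathfrak p}$ outside
finitely many cosets of $\Sigma$. If $\Sigma$ has rank $n$, then $\mathfrak p$ does
not dominate $Z$, and no $a$ is exceptional. If $\Sigma$ has rank at most $n-2$,
any two points far from the real span of $\Sigma$ are joined by a lattice path that
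stays far from it, which proves the claim.

If $\Sigma$ has rank $n-1$, we get two values $L,L'$, one on each side of this span.
The divisor is given by $\mu(s)=\alpha$, with $\alpha$ a non-constant algebraic
function on $Z$. So for a local equation $\pi$ there is $\delta$ with $\delta\pi$ a
unit. If $\pi^jL'\subset L$ with $j>0$, applying $\delta$ gives
$\pi^{j-1}L'\subset L$. Hence $L'\subset L$, and by symmetry $L=L'$.

The family $(L_{\mathfrak p})$ is $\Z^n$-equivariant. By the claim it differs from
$(\cS^r_{\mathfrak p})$ only at finitely many primes, all dividing translates of
$D$. Let $N$ be the intersection of the $L_{\mathfrak p}$ for non-linear
$\mathfrak p$ and of the $\cS^r_{\mathfrak p}$ for linear $\mathfrak p$. Then
$\tau_{\pm\be_i}N$ and $\delta N$ have poles relative to $N$ only at finitely many
linear primes dividing translates of $D$, and these poles have bounded order.
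\end{proof}

Consider a regular line $s=\sigma+\nu k$ with $z\in Z$ and $\|\re\sigma\|\le c_0$.
In the rest of this section, constants may depend on the system, $Z$ and $c_0$,
but not on the line or on $k$. For a column vector $\varphi\in\C(\nu)^r$ we write
$\varphi(m)=m(\sigma+\nu k,z)\varphi$. Given $\varphi_1,\dots,\varphi_l$, not all
zero, put
\[
v_\beta(a)=\min\{\ord_\beta\varphi_i(m):m\in\tau_aN,\ 1\le i\le l\}
\qquad(\beta\in\C,\ a\in\Z^n).
\]
A factor $\mu-\alpha$ of $b$ is \emph{resonant} at $\beta$ if
$\mu(\sigma+\beta k)-\alpha\in\Z$. In that case $\mu(k)\ne0$, because the line is
regular.

\begin{lemma}\label{lem:chambers}
There are constants $c_1,c_2$ with the following properties. Given $\beta$, call
$a\in\Z^n$ \emph{deep} if $|\mu(a+k\re\beta)|>c_1$ for all resonant factors.
\begin{enumerate}
\item On deep points, $v_\beta(a)$ depends only on the signs of these numbers
$\mu(a+k\re\beta)$.
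\item For all $a,a'\in\Z^n$ we have $|v_\beta(a)-v_\beta(a')|\le c_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lattice},
\[
v_\beta(a\pm\be_i)\ge v_\beta(a)-\ord_\beta b(\sigma+\nu k+a).
\]
The last order is at most $\deg b$. It vanishes unless
$\mu(a+k\re\beta)=\re(\alpha-\mu(\sigma))$ for a resonant factor, and the
right-hand side of this equality is bounded. Two deep points with the same signs
are joined by a lattice path within distance $n$ of the segment between them. If
$c_1$ is large, $v_\beta$ is constant along this path. This proves (1).

For (2), consider the chambers of the fixed arrangement formed by all the
hyperplanes $\mu=0$. After moving $a$ by a bounded amount, the point $a+k\re\beta$
lies in a chamber and satisfies $|\mu|>c_1$ for all $\mu$. The same chamber contains
such a point of bounded norm. Any two points of bounded norm are a bounded number
of steps apart, so (2) follows from (1).
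\end{proof}

\begin{cor}\label{cor:poles}
There is a constant $c_3$, depending only on the system, such that for every
$a\in\Z^n$ the restriction of $A_a^{\pm1}$ to any regular line has poles of order at
most $c_3$ in $\C$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:chambers}(2) to a single arbitrary vector $\varphi$. The orders
of $A_a\varphi$ and of $\varphi$ at $\beta$ differ by at most $c_2+2\deg D_1$. The
formula $A_a(s+a')=A_{a+a'}A_{a'}^{-1}$ removes the condition on $\re\sigma$, and
Noetherian induction on $Z$ removes the condition on $z$.
\end{proof}

A closed form on a line has \emph{step} $k$ if \eqref{eq:closed} holds with
$\La'=\Z k$. We then write
\begin{equation}\label{eq:step}
A_k\varphi_i=c_i\,h\,\varphi_i(\nu+1),\qquad h=\prod_\gamma(\nu-\gamma)^{m_\gamma},
\end{equation}
and call the $c_i\in\C^\times$ its \emph{multipliers}. For $a\in\Z^n$, the vector
$A_a\varphi$ is a closed form on $\ell+a$ with the same $c_i$ and $h$. The
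\emph{height} of a non-zero vector over $\C(\nu)$ is the degree of a proportional
vector of coprime polynomials.

\begin{lemma}\label{lem:average}
Let $\varphi$ be a closed form of step $k$ with $h=1+g_1/\nu+O(\nu^{-2})$, and let
$\La\subset\Z^n$ be a subgroup containing $k$. Suppose that
$\deg\varphi(\tau_am)\le e$ for all $a\in\La$ and all rows $m$ of $D_1\mathrm{Id}$.
Then there is $a\in\La$ such that $A_a\varphi$ has height at most
$e+\re g_1+O(1)$. The implied constant may also depend on $\La$.
\end{lemma}

\begin{proof}
The height of $A_a\varphi$ is at most $e-\sum_\beta v_\beta(a)$. By \eqref{eq:step},
\[
v_\beta(a+k)=\ord_\beta h+v_{\beta+1}(a).
\]
Since $v_\beta(0)=0$ for almost all $\beta$, the value of $v_\beta(\pm jk)$ for
large $j$ is
\[
v_\beta^+=\sum_{j\ge0}\ord_{\beta+j}h,\qquad\text{respectively}\qquad
v_\beta^-=-\sum_{j\ge1}\ord_{\beta-j}h .
\]
For $\theta\in[0,1]$ choose $a(\theta)\in\La$ at bounded distance from $\theta k$.
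Put $\tilde v_\beta(\theta)=v_\beta^+$ if $\theta+\re\beta>0$, and
$\tilde v_\beta(\theta)=v_\beta^-$ otherwise.

By Lemma~\ref{lem:chambers}(1), $v_\beta(a(\theta))=\tilde v_\beta(\theta)$ unless
$|\mu(k)|\,|\theta+\re\beta|=O(1)$ for some factor resonant at $\beta$. The points
at which a given factor is resonant form an arithmetic progression with difference
$1/\mu(k)$. So there are only $O(1)$ exceptional $\beta$, and
Lemma~\ref{lem:chambers}(2) gives
\[
\sum_\beta v_\beta(a(\theta))=\sum_\beta\tilde v_\beta(\theta)+O(1).
\]
A factor $\nu-\gamma$ of $h$ contributes $\lceil\theta+\re\gamma\rceil$ to the sum
on the right. Since $\sum m_\gamma=0$ and $\sum m_\gamma\gamma=-g_1$, we obtain
\[
\int_0^1\sum_\beta\tilde v_\beta(\theta)\,d\theta
=\sum_\gamma m_\gamma(\re\gamma+1)=-\re g_1 .
\]
Choose $\theta$ at which the integrand is at least its mean.
\end{proof}

\section{Closed forms at infinity}\label{sec:infinity}

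Fix a sequence of special lines $\ell_j=(\sigma_j+\C k_j)\times\{z_j\}$ with
$\re\sigma_j$ bounded, and closed forms $\varphi^{(j)}$ in $\Omega$ of step $k_j$.
The aim of this section is Proposition~\ref{prop:family}, which places them in an
algebraic family.

Passing to a subsequence, we assume that $(k_j,z_j)$ is generic in an irreducible
$K_0$-variety $X$. Let $Z$ be the closure of its second projection, shrunk as in
\S\ref{sec:lattice}. Let $V$ be the span of its first projection. It is defined over
$\Q$, and every proper subspace of $V$ defined over $\Q$ contains only finitely many
$k_j$. Put $\La=V\cap\Z^n$, and choose coordinates $s=(s',t)$ in which
$\La=\Z^p\times0$.

We shall make two changes to the system. The first replaces $A_a(s,z)$ by
$A_{r!a}(r!s,z)$, and we make it now. The second multiplies $A_a$ by the cocycle of
a monomial in $\Gamma(s_1),\dots,\Gamma(s_p)$. Neither changes the closed forms,
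apart from the homothety in $s$, and the $\ell_j$ remain regular for large $j$. All
the flats constructed below contain or specialize to a translate of some $\ell_j$,
so they are also regular for the original system.

\subsection{Slopes}
Put $u=1/s_p$ and $v=(s_1/s_p,\dots,s_{p-1}/s_p)$. Let $F_0=K_0(Z)(t)$,
$\hat K=F_0(v)((u))$ and $\hat M=M\otimes\hat K$. The group $\La$ acts on $\hat K$
by isometries, and trivially on its graded ring.

Over a complete discretely valued field with an isometric automorphism, a difference
module is uniquely a direct sum of pure modules of distinct slopes. A pure module of
slope zero has a lattice stable under the operator and its inverse
\cite[\S14.4]{Ke}. In rank $r$ the slopes have denominator at most $r$, so after our
first change those of the $\tau_{\be_i}$ are integers. Applying this to the commuting
operators $\tau_{\be_1},\dots,\tau_{\be_p}$, we get
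\[
\hat M=\bigoplus_{w\in\operatorname{Hom}(\La,\Z)}\hat M_w .
\]
The commuting operators $s_i^{-w(\be_i)}\tau_{\be_i}$ generate a bounded group on
$\hat M_w$. So they preserve an $F_0(v)[[u]]$-lattice $L_w\subset\hat M_w$.

\begin{lemma}\label{lem:slopes}
There is a product $\Delta$ of a non-zero element of $K_0[Z][t]$ and of non-zero
integral linear forms in $(v,1)$ with the following property. Put
\[
\cO=K_0[Z][t,v,\Delta^{-1}],\quad R=\cO[[u]],\quad
\hat N=N\cdot R[1/u],\quad E_w=\hat N\cap L_w .
\]
Then $b$ is a unit of $R[1/u]$, each $E_w$ is finitely generated over $R$, and
\[
\hat N=\bigoplus_wE_w[1/u],\qquad\tau_aE_w=u^{-w(a)}E_w\quad(a\in\La).
\]
\end{lemma}

\begin{proof}
On a generator of $\det L_w$, the group $\La$ acts through a cocycle $d_a$. Expand it
in homogeneous rational functions of $s'$ as $d_a=x_a(1+y_a+\cdots)$, with $y_a$ of
degree $-1$. The cocycle relation gives
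\[
x_{a+a'}=x_ax_{a'},\qquad y_{a+a'}=y_a+y_{a'}+\partial_{a'}x_a/x_a,
\]
where $\partial_{a'}$ is the derivative in the direction $a'$. Let $f$ be an
irreducible homogeneous polynomial over $F_0$ for which the linear form
$\mu(a)=\ord_fx_a$ is non-zero. By symmetry in $a$ and $a'$, $f$ divides
$\mu(a)\partial_{a'}f-\mu(a')\partial_af$. This polynomial has smaller degree than
$f$, so it is zero. Hence $f$ is proportional to $\mu(s')$.

We can therefore choose $\Delta$ such that the $v_i$ and all the $x_a(v,1)$ are units
of $\cO$, and $b$ is a unit of $R[1/u]$. Then $\hat N$ is $\La$-stable. Put
$L=\bigoplus L_w$ and $E=\hat N\cap L$. The module $E$ lies in $u^{-c}D_1^{-1}R^r$ for
some $c$, so it is finitely generated. Moreover $E/uE$ embeds in $L/uL$ and spans it
over $F_0(v)$.

Choose $a\in\La$ separating the slopes, let $w$ maximize $w(a)$, and put
$\mathsf T=u^{w(a)}\tau_a$. This operator preserves $E$, is bijective on $L_w$, and
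maps $L_{w'}$ into $uL_{w'}$ for $w'\ne w$. Let $\chi$ be its characteristic polynomial
on $L_w/uL_w$. Since $\mathsf T$ preserves $E/uE$ and $\cO$ is normal, $\chi$ has
coefficients in $\cO$. Its constant term $\pm x_a(v,1)$ is a unit, and
$\mathsf T\chi(\mathsf T)=0$ on $E/uE$.

Thus $E/uE$ is the direct sum of a part where $\mathsf T$ is bijective and a part where
it is nilpotent. This property of an abelian group with an endomorphism is stable under
extensions, so it holds for all $E/u^iE$. In the limit, $E$ is the sum of a part where
$\mathsf T$ is bijective and a part where it is topologically nilpotent. The first lies
in $L_w$ and the second in $\bigoplus_{w'\ne w}L_{w'}$. We conclude by repeating the
argument on the second part.
\end{proof}

A polynomial of degree at most $c$ that is not identically zero cannot vanish on all of
$\sigma+\{0,\dots,c\}^n$. So, given a dense open $K_0$-subset of $\C^n\times X$, we can
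pass to a subsequence and translate all the $\ell_j$ by one vector of $\Z^n$ so that the
points $(\sigma_j,k_j,z_j)$ lie in it. We first do this to ensure that the $p$-th
coordinate of $k_j$ is non-zero and that $\Delta$ does not vanish at the point at infinity
of $\ell_j$. Restriction to $\ell_j$ is then a homomorphism $R\to\C[[1/\nu]]$, and vectors
on $\ell_j$ can be evaluated on $\hat N$.

Consider a closed form \eqref{eq:step} on such a line, and $m\in E_w$ with
$\varphi_i(m)\ne0$. For all $l\in\Z$,
\[
l\deg h+\deg\varphi_i(m)=\deg\varphi_i(\tau_{lk}m)\le l\,w(k)+\text{const}.
\]
Hence $w(k)=\deg h$. For large $j$ the vector $k_j$ separates the slopes, so all the
components of $\varphi^{(j)}$ vanish on all the $E_w$ but one. Along a subsequence this
$w$ is constant. We now make the second change, with the monomial
$\prod\Gamma(s_i)^{-w(\be_i)}$. This keeps $N$, and multiplies $D$ and $b$ by translates
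of the $s_i$, $i\le p$. From now on $w=0$ and $\deg h=0$.

\subsection{The logarithm of the shifts}
Let $(\sigma,\kappa,z)$ be a point of the above open subset of $\C^n\times X$, with values
in a Noetherian $K_0$-algebra $Q$. Put
\[
R_Q=Q[[u,\ v_i-\kappa_i/\kappa_p\ (i<p)]],\qquad E_Q=E_0\otimes_RR_Q,\qquad
\cM_Q=E_Q[1/u],
\]
where $t$ is sent to the last $n-p$ coordinates of $\sigma$. Let $J\subset R_Q$ be the
ideal generated by the variables. The group $\La$ acts $Q$-linearly on $E_Q$, and
unipotently on each $R_Q/J^i$.

Replace $\C^{n-p}\times X$ by a finite \'etale cover of a dense affine open subset, and
let $\cX$ be its product with $\C^p$. We choose the cover so that, over $\cX$, each
$\tau_{\be_i}$ with $i\le p$ is killed on $E_Q/JE_Q$ by a split polynomial whose roots are
units and whose distinct roots have unit differences. The same roots serve for every
$E_Q/J^iE_Q$. For any $Q$-point of $\cX$, the Jordan decomposition now gives
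\begin{equation}\label{eq:jordan}
\cM_Q=\bigoplus_x\cM_{Q,x},\qquad
\tau_a=x^a\exp(\nabla_a)\ \text{ on }\cM_{Q,x}\quad(a\in\La),
\end{equation}
where $x$ runs through a finite subset of $(Q^\times)^p$.

The summands are $R_Q$-submodules. The operators $\nabla_a$ commute, are topologically
nilpotent on $E_Q$, are additive in $a$, and satisfy the Leibniz rule with respect to
$\partial_a$. We define $\nabla_\xi$ for $\xi\in V\otimes Q$ by linearity. Then
$\exp(\nabla_\xi)$ is semilinear with respect to translation by $\xi$. All of this commutes
with change of $Q$.

Restriction to the line $s=\sigma+\xi+\nu\kappa$ is a homomorphism $R_Q\to Q[[1/\nu]]$. A
\emph{functional} along this line is a map $\psi:\cM_Q\to Q((1/\nu))$ which is semilinear
with respect to it. A functional is automatically continuous on $E_Q$. We write $\psi_x$ for
its composite with the projection onto $\cM_{Q,x}$.

Extend $\psi$ by zero on the other slopes, and let $\psi^\flat$ be the column of its values
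on the rows of $D_1\mathrm{Id}$. When $D_1$ is invertible on the line, we identify $\psi$ with
the vector $D_1^{-1}\psi^\flat$. When all translates of $D$ are invertible on the line,
$\psi\circ\tau_a$ is the vector $A_a\psi$.

Let $\psi$ be a functional along $s=\sigma+\nu\kappa$. Then
$\psi'=\frac d{d\nu}\circ\psi-\psi\circ\nabla_\kappa$ is another one. We call $\psi$
\emph{horizontal} if $\psi\wedge\psi'=0$. If $\psi$ is horizontal and surjective, its kernel
is stable under $\nabla_\kappa$, hence by continuity under $\exp(\theta\nabla_\kappa)$ for
$\theta\in Q$. This automorphism induces a semilinear automorphism of $Q((1/\nu))$.
Composing with the projections, we find a unit $h_\theta\in Q((1/\nu))$, independent of $x$,
such that
\begin{equation}\label{eq:flow}
\psi_x\circ\exp(\theta\nabla_\kappa)=h_\theta\cdot\psi_x(\nu+\theta).
\end{equation}

Now consider a closed form \eqref{eq:step} with $h=1+g_1/\nu+\cdots$, at a complex point of
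$\cX$ with $\kappa=k$. The functional $\varphi_i$ intertwines $\tau_k$ with $c_i$ times the
operator $f\mapsto hf(\nu+1)$. This operator is topologically unipotent, and its logarithm is
$\frac d{d\nu}+g$ with $g=g_1/\nu+O(\nu^{-2})$. Comparing Jordan decompositions, we see that
$\varphi_i$ is supported on the summands with $x^k=c_i$, and that
\begin{equation}\label{eq:ode}
\varphi_i\circ\nabla_k=\Big(\frac d{d\nu}+g\Big)\circ\varphi_i .
\end{equation}
In particular $\varphi$ is horizontal, and so are its multiples.

\subsection{Exponents}
Let $e$ be the largest degree of an element of the sets $\varphi_i(E_0)$.

\begin{lemma}\label{lem:exponents}
There are a dense open $K_0$-subset $U\subset\C^n\times X$ and finitely many functions
$\lambda(\sigma)+\alpha$, with $\lambda$ a rational linear form and $\alpha\in K_0$, such that
for every closed form as above with $(\sigma,k,z)\in U$, the number $e+g_1$ is the value of one
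of these functions.
\end{lemma}

\begin{proof}
Let $F$ be an algebraic closure of $K_0(\cX)$. Restricting $\cM_F$ to the generic line gives
a finite-dimensional space $\mathcal E$ over $F((1/\nu))$, with the operator
$\vartheta=\nu\nabla_\kappa$. Call $\rho\in F$ an \emph{exponent} if it is an eigenvalue of
$\vartheta$. We use three facts from the formal theory of differential equations
\cite[Chapter~3]{PS2}. The exponents are finite in number modulo $\Z$. The generalized
eigenspaces have finite dimension over $F$. The roots of the indicial polynomial of the minimal
operator of any vector are exponents.

\emph{Step 1: every $K_0$-derivation $\delta$ of $F$ with $\delta\sigma=0$ kills the exponents.}
Extend $\delta$ continuously to $R_F$ by $\delta u=\delta v=0$. Since $R[1/u]$ is flat over
$\cS$, the module $\cM_F$ is a direct summand of $N\otimes_{\cS}R_F[1/u]$. It consists of the
elements with $u$-adically bounded $\La$-orbit. By Lemma~\ref{lem:lattice}, $\delta$ acts on
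$N\otimes_{\cS}R_F[1/u]$. It commutes with $\La$ and lowers the $u$-adic order by a bounded
amount, so it preserves $\cM_F$.

For a polynomial $f$ over $F$ we have $[\delta,f(\tau_a)]=f^\delta(\tau_a)$, where $f^\delta$ is
obtained by differentiating the coefficients. It follows that $\delta$ preserves each
$\cM_{F,x}$, and that on this summand
\[
[\delta,\nabla_a]=[\delta,\log(x^{-a}\tau_a)]=-\delta(x^a)/x^a\qquad(a\in\La).
\]
View $\nu$ as the element $(s_p-\sigma_p)/\kappa_p$ of $R_F[1/u]$. The derivation
$\delta+\nu\partial_{\delta\kappa}$ kills $\nu$ and the equations $s_i-\sigma_i-\nu\kappa_i$ of
the line. So the operator
\[
\Theta=\delta+\nu\nabla_{\delta\kappa}-\nu\sum_i\kappa_i\frac{\delta x_i}{x_i}
\quad\text{on }\cM_{F,x}
\]
acts on $\mathcal E$. By the previous formula it commutes with $\nabla_\kappa$, hence with
$\vartheta$. It therefore preserves the generalized eigenspace of an exponent $\rho$. Taking the
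trace of the relation $[\Theta,\vartheta]=0$ in a basis of this space gives $\delta\rho=0$.

\emph{Step 2: the exponents have the form $\lambda(\sigma)+\alpha$.}
For $a\in\Z^n$, extend $\sigma\mapsto\sigma+a$ to an automorphism of $F$ over $K_0(X)$. All
translates of $b$ are units of $R_F[1/u]$, so $\tau_a$ acts semilinearly on
$N\otimes_{\cS}R_F[1/u]$. It commutes with $\La$, hence preserves $\cM_F$ and commutes with
$\nabla_\kappa$. It also fixes $\nu$ and the equations of the line. So our automorphism of $F$
permutes the exponents modulo $\Z$.

Take $a=\be_i$. Some power of the automorphism sends $\rho$ into $\rho+\Z$, and therefore fixes
$\rho-\lambda_i\sigma_i$ for some $\lambda_i\in\Q$. The minimal polynomial of this element over
$K_0(X)(\sigma)$ is periodic in $\sigma_i$, hence independent of it. Thus
$\partial\rho/\partial\sigma_i=\lambda_i$. With Step 1, this shows that
$\rho-\sum\lambda_i\sigma_i$ is killed by every $K_0$-derivation, so it lies in $K_0$.

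\emph{Step 3: specialization.}
Let $m$ run through a finite set of generators of $E_0$. In $\mathcal E$ it is killed by an
operator $\pi_m(\vartheta)+\nu^{-1}L_m$, where $L_m\in F[[1/\nu]][\vartheta]$ and $\pi_m$ is a
monic polynomial whose roots are exponents. Truncate $L_m$ far enough, so that
$(\pi_m(\vartheta)+\nu^{-1}L_m)m$ lies in the image of $\nu^{-1}E_F$. After multiplication by a
power of $1/\nu$, this is an identity in a quotient of some $E_F/J^iE_F$. It involves finitely
many elements of $F$, so it specializes to every point of a dense open set $U$.

At such a point choose $i$ and $m$ with $\deg\varphi_i(m)=e$, and apply $\varphi_i$. By
\eqref{eq:ode}, the coefficient of $\nu^e$ gives $\pi_m(e+g_1)=0$.
\end{proof}

\begin{prop}\label{prop:family}
After passing to a subsequence and translating $\ell_j$ by $a_0+a_j$, with $a_0\in\Z^n$ fixed and
$a_j\in\La$, there exist an irreducible affine $K_0$-variety $\cF$ with a morphism to $\cX$, a
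vector $\varphi\in K_0[\cF][\nu]^r$ and a generic sequence $f_j\in\cF(\C)$ such that:
\begin{enumerate}
\item $f_j$ lies above $(\sigma_j,k_j,z_j)$, and $\varphi(f_j)$ is a non-zero multiple of the
translated closed form $\varphi^{(j)}$;
\item $\varphi$ vanishes on the $E_w$ with $w\ne0$, is horizontal, and satisfies the homogeneous
equations of the closure $\overline\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Translate the lines into $U$ as explained above. As $\re\sigma_j$ is bounded,
Lemma~\ref{lem:exponents} shows that $e+\re g_1$ is bounded along the sequence. The rows $m$ of
$D_1\mathrm{Id}$ lie in $u^{-c}\bigoplus E_w$ for a fixed $c$, and $\La$ preserves $E_0$. So
$\deg\varphi^{(j)}(\tau_am)\le e+c$ for all $a\in\La$. By Lemma~\ref{lem:average}, after a
translation by some $a_j\in\La$, the closed form is proportional to a polynomial vector of degree
bounded independently of $j$. This translation changes only the first $p$ coordinates of
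$\sigma_j$, so the line still comes from a point of $\cX$.

These points, together with the coefficients of the polynomial vectors, form a sequence in one
affine $K_0$-variety. Take a subsequence which is generic in a subvariety $\cF$. Shrink $\cF$ so
that the leading coefficient of $D_1(\sigma+\nu\kappa,z)$ is invertible. Each condition in (2) is
the vanishing of a collection of regular functions on $\cF$. These functions vanish at the $f_j$,
hence identically.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proof}

We keep the notation of Proposition~\ref{prop:family}. We first explain how to recover a closed
form from a horizontal functional.

\begin{lemma}\label{lem:criterion}
Let $\psi\ne0$ be a horizontal functional at a complex point $(\sigma,\kappa,z)$ of $\cX$ defining
a regular line. Let $T=\C\kappa\oplus T'$ be a subspace of $V$ defined over $\Q$, and let $\xi$ be
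the generic point of $T'$. Suppose that $\hat\psi=\psi\circ\exp(\nabla_\xi)$ is projectively
rational over $\C(T')(\nu)$ and lies in $\Omega$. Then $S=(\sigma+T)\times\{z\}$ is special.
\end{lemma}

\begin{proof}
We identify $\C(T')(\nu)$ with $\C(S)$. For $a=\theta\kappa+\xi_0\in T\cap\Z^n$, with
$\xi_0\in T'$, formulas \eqref{eq:jordan} and \eqref{eq:flow} give
\[
A_a\hat\psi_x=x^a\,h_\theta\,\hat\psi_x(s+a).
\]
Hence $\sum_xx^a\hat\psi_x$ is projectively rational over $\C(S)$ for all such $a$.

Restrict the characters $a\mapsto x^a$ to a subgroup $\La'$ of finite index on which they generate
a torsion-free group. Collect the non-zero $\hat\psi_x$ having the same restriction. The resulting
vectors are linearly independent, being supported on different summands. Apply
Lemma~\ref{lem:characters} to all automorphisms over $\C(S)$ of an algebraic closure of
$\C(T')((1/\nu))$. After division by one common scalar, all these vectors are defined over $\C(S)$.
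They satisfy \eqref{eq:closed}, with factors $h_a$ that are then necessarily rational, and their
sum lies in $\Omega$.
\end{proof}

The following proposition is the central step.

\begin{prop}\label{prop:extension}
Let $f=f_j$ be a smooth point of $\cF$, and suppose that the ratios of the multipliers of
$\varphi^{(j)}$ generate a torsion-free group. Let $\xi$ lie in the image of
$d\kappa:T_f\cF\to V$. Then the vector $(\varphi(f)\circ\exp\nabla_\xi)^\flat$ satisfies the
equations of $\overline\Omega$, and its wedge product with some non-zero vector of $\C[\nu]^r$
vanishes.
\end{prop}

\begin{proof}
Put $k=k_j$. Choose a formal arc in $\cF$ through $f$, with parameter $\eta$, along which
$\kappa=k+\eta\,\xi(\eta)$ and $\xi(0)=\xi$. We work over $\C[\eta]/(\eta^i)$ and let $i$ tend to
infinity. On these rings $\varphi$ is surjective and all translates of $D$ are invertible along the
line. Write $x^k=c_xe^{\eta\lambda_x(\eta)}$, with $c_x\in\C^\times$ and $\lambda_x\in\C[[\eta]]$.
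Put
\[
\Phi_x(\eps,\eta)=e^{-\eps\lambda_x(\eta)}
\big(\varphi_x\circ\exp(\eps\nabla_{\xi(\eta)})\big)^\flat,\qquad\Phi=\sum_x\Phi_x .
\]
These are vectors over $\C((1/\nu))[[\eps,\eta]]$.

\emph{Step 1: $\Phi$ is rational to every order, up to a scalar.}
For $l\in\Z$, formula \eqref{eq:jordan} gives
\[
\exp(l\nabla_\kappa)\circ\tau_{-lk}=x^{-lk}\exp(l\eta\nabla_{\xi(\eta)})
\]
on the summand of index $x$. Therefore
\begin{equation}\label{eq:key}
\Psi_l:=\sum_xc_x^{-l}\,\Phi_x(l\eta,\eta)
=\big(\varphi\circ\exp(l\nabla_\kappa)\circ\tau_{-lk}\big)^\flat .
\end{equation}
By \eqref{eq:flow}, the right-hand side is proportional to $(A_{-lk}\varphi)(\nu+l)$. This vector has
entries in $\C(\nu)[[\eta]]$ and satisfies the equations of $\overline\Omega$.

Let $\iota$ be an automorphism over $\C(\nu)$ of an algebraic closure $\mathbb F$ of $\C((1/\nu))$,
acting coefficientwise on power series. Let $\mathsf G(\Psi,\iota\Psi)$ be either a coordinate of
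$\Psi\wedge\iota\Psi$ or an equation of $\overline\Omega$ evaluated at $\Psi$. We have just seen that
$\mathsf G(\Psi_l,\iota\Psi_l)=0$ for all $l$. Expanding the left-hand side of \eqref{eq:key}, this
reads
\[
\sum_c c^{\,l}\,\mathsf G_c(l\eta,\eta)=0\qquad(l\in\Z),
\]
where $c$ runs through a finite subset of $\C^\times$, $\mathsf G_c\in\mathbb F[[\eps,\eta]]$, and
$\sum_c\mathsf G_c=\mathsf G(\Phi,\iota\Phi)$. The coefficient of each power of $\eta$ is an
exponential polynomial in $l$. The sequences $l^ic^{\,l}$ are linearly independent, so every
$\mathsf G_c$ vanishes. Hence $\mathsf G(\Phi,\iota\Phi)=0$.

From now on we set $\eta=0$. We have shown that $\Phi$ satisfies the equations of $\overline\Omega$ and
is projectively rational over $\C(\nu)((\eps))$.

\emph{Step 2: algebraization.}
Let $\Phi_c$ be the sum of the $\Phi_x$ with $c_x=c$. Only multipliers of $\varphi^{(j)}$ contribute,
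and the non-zero $\Phi_c$ are linearly independent modulo $\eps$. By \eqref{eq:jordan} and
\eqref{eq:flow},
\[
A_k(\sigma_j+\eps\xi+\nu k,z_j)\,\Phi_c=c\,\tilde h\,\Phi_c(\nu+1),
\]
with a scalar $\tilde h$ independent of $c$. So $\sum_cc^{\,l}\Phi_c$ is projectively rational over
$\C(\nu)((\eps))$ for every $l\in\Z$. By Lemma~\ref{lem:characters} with $L=\mathbb F((\eps))$, the same
is true of the concatenated vector $(\Phi_c)_c$.

Since $\nabla_\xi$ is topologically nilpotent on $E_\C$, the entries of this vector lie in
$\mathcal B((1/\nu))$, where
\[
\mathcal B=\C[\eps][e^{\lambda\eps}:\lambda\in\C]\subset\C[[\eps]].
\]
Lemma~\ref{lem:algebraize} applies, with the block diagonal matrix of the $c^{-1}A_k$. It gives a
non-zero $\omega\in\C((\eps))[\nu]^r$ with $\omega\wedge\Phi=0$.

\emph{Step 3: removing the exponentials.}
For a fixed bound on $\deg\omega$, the equation $\omega\wedge\Phi=0$ is a linear system in finitely many
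unknowns with coefficients in $\mathcal B$. It has a non-zero solution if and only if its maximal minors
vanish. The ring $\mathcal B$ is a group algebra over $\C[\eps]$, so there is a homomorphism
$\mathcal B\to\C$ sending $\eps$ and all the $e^{\lambda\eps}$ to $1$. It sends $\Phi$ to
$(\varphi(f)\circ\exp\nabla_\xi)^\flat$. It preserves the vanishing of the minors and of the equations of
$\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Suppose that there are maximal special flats $S_j$ with pairwise distinct directions $V_j$. We may
assume that the $V_j$ form a generic sequence in an irreducible closed subvariety of a Grassmannian. Let
$\mathcal C\subset\C^n$ be the union of the subspaces parametrized by this subvariety. It is an irreducible
closed cone with $\dim\mathcal C>\dim V_j$. It is the Zariski closure of $\bigcup V_j$, so it is defined
over $\Q$.

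A proper closed $K_0$-subcone of $\mathcal C$ contains only finitely many $V_j$, and there are countably
many such subcones. So we can choose $k_j\in V_j\cap\Z^n$ with $[k_j]$ generic in $\PP(\mathcal C)$. A
closed form on $S_j$ restricts to a closed form in $\Omega$ on a very general line $\ell_j\subset S_j$
parallel to $k_j$. Replacing $k_j$ by a multiple, we assume that this closed form has step $k_j$ and that
the ratios of its multipliers generate a torsion-free group. Translating $S_j$, we assume that
$\re\sigma_j$ is bounded.

Apply Proposition~\ref{prop:family}, translating the $S_j$ along with the $\ell_j$. The map
$[\kappa]:\cF\to\PP(\mathcal C)$ is dominant. For large $j$, the points $f_j$ and $k_j$ are smooth and this
map is submersive at $f_j$. The tangent space $T=T_{k_j}\mathcal C$ lies in $V$, is defined over $\Q$, and
strictly contains $V_j$. We can write $T=\C k_j\oplus T'$, with $T'$ in the image of $d\kappa$.

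Proposition~\ref{prop:extension} applies to every $\xi\in T'$. For each $c$, the $\xi$ for which the
polynomial vector can be taken of degree at most $c$ form a Zariski closed set. As $\C$ is uncountable, one
of these sets is $T'$. So at the generic point $\xi$ of $T'$, the vector $\varphi(f_j)\circ\exp(\nabla_\xi)$
is projectively rational over $\C(T')(\nu)$. It lies in $\overline\Omega$, and it lies in $\Omega$ because its
value at $\xi=0$ does. By Lemma~\ref{lem:criterion}, the flat $(\sigma_j+T)\times\{z_j\}$ is special. It
strictly contains $S_j$, a contradiction.
\end{proof}

Fix $k\in\Z^n\smallsetminus\{0\}$. Call an irreducible closed $K_0$-subvariety of $\C^n\times\C^q$
\emph{$k$-special} if it is the $K_0$-Zariski closure of a special line parallel to $k$. The group
$\operatorname{Aut}(\C/K_0)$ preserves special lines and acts transitively on the $K_0$-generic points of such
a variety. So the line parallel to $k$ through any $K_0$-generic point is special.

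\begin{lemma}\label{lem:onedirection}
The maximal $k$-special subvarieties are finite in number modulo $\Z^n$. Each is of the form
$(\sigma+W)\times Z$, with $W$ defined over $\Q$.
\end{lemma}

\begin{proof}
We claim that only finitely many of them have a $K_0$-generic point with $\re s\in[0,1]^n$. Otherwise,
take distinct ones $Y_j$, and let $\ell_j$ be the lines parallel to $k$ through such points. Apply
Proposition~\ref{prop:family}. Here $V=\C k$, so the translations $a_j$ do not move the lines. At a
$K_0$-generic complex point of $\cF$, the line is regular, and $\varphi$ is polynomial, horizontal and in
$\Omega$. By Lemma~\ref{lem:criterion} with $T=\C k$, this line is special. Its $K_0$-closure contains
infinitely many $Y_j+a_0$, which contradicts their maximality. This proves the claim and the first assertion.

Let $Y$ be maximal. Let $W$ be the span of its stabilizer in $\Z^n$, so that $Y+W=Y$. Suppose that an integral
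linear form $\mu$ vanishing on $W$ is not constant on $Y$. On $K_0$-generic points of $Y$ it takes every value
outside $K_0$, so $\re\mu$ is unbounded on them. Translating these points into the region
$\re s\in[0,1]^n$ gives infinitely many distinct translates of $Y$, against the claim. So $Y$ projects to a
point of $\C^n/W$, and $Y=(\sigma+W)\times Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $V_1,\dots,V_c$ be the directions of the maximal special flats. For each $i$ choose a non-zero
$k_i\in V_i\cap\Z^n$ outside all the $V_{i'}$ that do not contain $V_i$. Let $\cY$ consist of representatives
modulo $\Z^n$ of the maximal $k_i$-special subvarieties, for all $i$. It is finite by
Lemma~\ref{lem:onedirection}.

In a special flat, a very general line of any given rational direction is special and has the same
$K_0$-closure as the flat. We use this remark three times.

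Let $\ell$ be a special line. It lies in a maximal special flat, of direction $V_i$ say. The $K_0$-closure of
this flat is $k_i$-special, so it lies in a maximal $k_i$-special variety $Y$. The line parallel to $k_i$ through
a $K_0$-generic point of $Y$ lies in a maximal special flat $S$. By the choice of $k_i$, the direction of $S$
contains $V_i$. The $K_0$-closure of $S$ is $k_i$-special and contains $Y$, so it equals $Y$. Finally, a very
general line of $S$ parallel to $\ell$ is special and has $K_0$-closure $Y$. Hence a very general line of $Y$
parallel to $\ell$ is special.
\end{proof}

\section{Zilber--Pink theorem for difference Galois groups}\label{sec:ZP}

To pass from closed forms to Galois groups, we need a single representation that detects all the groups
$H(\ell)$.

\begin{lemma}\label{lem:degree}
There is a representation $W$ of $\GL_r$ such that, for every regular line $\ell$, the group $H(\ell)$ is the
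stabilizer of a point of $\PP(W)$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{sec:background}. For $\beta\in\C$ and large $l$, consider
\[
\gamma_\beta=\tilde A(\nu+l-1)\cdots\tilde A(\nu-l)\in G\big(\C((\nu-\beta))\big).
\]
It equals $P(\nu+l)^{-1}A_{2lk}(\sigma+(\nu-l)k,z)P(\nu-l)$, and the two outer factors are holomorphic and
invertible at $\beta$. By Corollary~\ref{cor:poles}, $\gamma_\beta^{\pm1}$ has a pole of order at most $c_3$.

Let $G_1$ be a Levi subgroup of $G$. In a suitable basis of $\C^r$, the group $G$ is block triangular and its
projection to $G_1$ takes the diagonal blocks. So the image of $\gamma_\beta$ in $G_1$ satisfies the same bound.
By the Cartan decomposition this image is $g\,\lambda_\beta(\nu-\beta)\,g'$, with $g,g'\in G_1(\C[[\nu-\beta]])$
and $\lambda_\beta$ a cocharacter. The weights of $\lambda_\beta$ on $\C^r$ lie in $[-c_3,c_3]$.

For a character $\chi$ of $G$, the pairing $\langle\chi,\lambda_\beta\rangle$ is the sum in \eqref{eq:constant}.
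The unipotent elements of $G$ generate the intersection of the kernels of all characters. Therefore $H$ is
generated by the images of the $\lambda_\beta$ and by one-parameter unipotent subgroups. It is the closure of a
product of at most $r^2$ of these subgroups, hence the closure of the image of a Laurent polynomial map of bounded
degree.

By B\'ezout's theorem, $H$ is then the zero set in $\GL_r$ of polynomials of degree at most $c_4$, where $c_4$
depends only on $r$ and $c_3$. Let $W_0$ be the space of polynomials of degree at most $c_4$ in the matrix entries,
with $\GL_r$ acting by right translation. Then $H$ is the stabilizer of the subspace of polynomials vanishing on
$H$. We take $W=\bigoplus_i\bigwedge^iW_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\varrho$ be the representation of Lemma~\ref{lem:degree}. The matrices $\varrho(A_a)$ and $d\varrho(B_i)$ form a
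holonomic system having a power of $D$ as a denominator. For $0\le d\le r^2$, let $\Omega_d\subset\PP(W)$ be the open
set of points whose stabilizer in $\GL_r$ has dimension at most $d$. By Lemmas~\ref{lem:fixed} and~\ref{lem:degree},
a regular line is special for $\Omega_d$ if and only if $d(\ell)\le d$. In particular $d$ is invariant under the
automorphisms of $\C$ fixing a countable field of definition, so $d_k(Y)$ is well defined.

Let $\cY$ be the union of the finite sets given by Theorem~\ref{thm:B}(2) for all these $\Omega_d$. Let $Y$ be
$k$-optimal, and let $\ell\subset Y$ be a very general line parallel to $k$. It lies in a translate $Y'$ of a member of
$\cY$ with $d_k(Y')\le d(\ell)=d_k(Y)$. There are only countably many such translates and $\ell$ is very general, so
$Y\subset Y'$. By optimality $Y=Y'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $f=m\cdot y$ be a gamma evaluation on $\ell$, with $m$ a row vector over $\C(\nu)$. The map $m'\mapsto m'\cdot y$ is a
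non-zero morphism from the difference module of \eqref{eq:line} to the meromorphic functions. If this module were
simple, the map would be injective, and $m$ would span a submodule of rank one. This is impossible for $r\ge2$. So the
Galois group is reducible, and so is $H(\ell)$.

Take $W=\bigoplus_{0<i<r}\bigwedge^i\C^r$, and let $\Omega\subset\PP(W)$ be the union of the Grassmannians. By
Lemma~\ref{lem:fixed}, a regular line is special for $\Omega$ if and only if its group $H$ is reducible. The corollary
now follows from Theorem~\ref{thm:B}(2).
\end{proof}

\end{document}
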